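\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\orb}{\mathrm{orb}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Van}{\operatorname{Van}}
\newcommand{\Ph}{\operatorname{Ph}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pr}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[String cohomology of degenerations and fibrations]
{String cohomology of degenerations and fibrations of Calabi--Yau
complete intersections}
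\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Borisov--Mavlyutov decomposition of stringy Hodge numbers to
the limit mixed Hodge structures of toric degenerations, together with the
actions of monodromy and of divisor classes. Mirror symmetry interchanges
the two actions, and hence the weight and perverse filtrations. A similar
decomposition for the singular fibres proves the mirror Clemens--Schmid
relations of Doran and Thompson for these families in every dimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Stringy Hodge numbers were introduced so that mirror symmetry could be
tested on singular Calabi--Yau varieties, and Batyrev and Borisov \cite{BB}
carried out the test for complete intersections in toric varieties.
Borisov and Mavlyutov then found the structure behind this result. For a
hypersurface $X$ associated with dual Gorenstein cones $K$ and $K^*$, they
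proved the case $r=1$ of the formula
\begin{equation}\label{e:bm}
E_{\rm st}(X;u,v)=(uv)^{-r}\sum_{C\subseteq K}(-u)^{\dim C}\,
\tilde S(C,u^{-1}v)\,\tilde S(C^*,uv),
\end{equation}
see \cite[Theorem 7.2]{BM}. They also showed that it counts the dimensions
of an explicit string cohomology space
$\bigoplus_C R_1(f,C)\otimes R_1(\omega,C^*)^{\Sigma^*}$. The formula for
codimension $r$ is recorded in \cite{BN}, and a version of the space with a
flat connection is constructed in \cite{Bo}. Katz and Stapledon \cite{KS}
refined (\ref{e:bm}) by a third variable, which records the monodromy
weight in a one-parameter degeneration. Their formula contains no mirror
partner for this variable.

The partner is expected to come from cup product with a nef class. For
ample classes and maximal degenerations, the match between cup product and
monodromy is known in several forms. See \cite{St,Ir,BH} for the part of
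cohomology that comes from the ambient space, and \cite{GS} for
degenerations with simple singularities. A class that is only nef defines a
contraction or a fibration, whose perverse filtration should be mirror to
the weight filtration of a partial degeneration, compare \cite{DHT,HKP}.
Doran and Thompson \cite{DT} conjectured that this extends to the whole
Clemens--Schmid sequence, with the central fibre corresponding to the
complement of a divisor in the mirror. They checked their conjecture for
many degenerations of K3 surfaces and for a number of threefolds.

In this paper we prove these statements for Batyrev--Borisov mirror pairs
and toric nef classes. We show that the limit orbifold cohomology of a
toric degeneration, with any number of parameters, is the
Borisov--Mavlyutov space with \emph{both} factors deformed by fans. The
monodromy logarithms act on the first factor and the divisor classes act on
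the second. This gives the refinement
\begin{equation}\label{e:main}
E(X;u,v,x,y)=(uv)^{-r}\sum_{C\subseteq K}(-u)^{\dim C}\,
\tilde S^{\Sigma}(C;u^{-1}v,x)\,\tilde S^{\Sigma^*}(C^*;uv,y),
\end{equation}
where $x$ records the weight filtration and $y$ the perverse filtration.
Setting $x=y=1$ recovers (\ref{e:bm}), and setting $y=1$ recovers the
formula of \cite{KS} for our degenerations. We also obtain a mirror
isomorphism that exchanges all the monodromy logarithms with the
corresponding divisor classes, in both directions at once.

We then treat the singular fibres. Nef toric divisors $Z_1,\dots,Z_l$ on
$X$ determine a semistable orbifold degeneration of the mirror over an
$l$-dimensional polydisc. We prove that the summands of the decomposition
theorem with support $\{t_j=0,\ j\in I\}$ are mirror to the vanishing
cohomology of $\bigcap_{j\in I}Z_j$. The case $l=1$ yields the relations of
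Doran and Thompson. No smooth crepant resolution is assumed anywhere. We do
not treat non-toric nef classes, or degenerations whose leading term lies
on the discriminant, so the conjecture of \cite{DT} is proved only for the
families described here.

The paper is organized as follows. Section \ref{s:bb} fixes the notation
and defines the refined Hodge numbers. Section \ref{s:def} determines the
deformed spaces $R_1$ of \cite{BM} as modules over piecewise polynomial
functions. These modules are identified with limit Hodge structures in
Section \ref{s:lim}, and with multiplicity spaces of the decomposition
theorem in Section \ref{s:ic}. Section \ref{s:main} combines the two
descriptions to prove (\ref{e:main}) and the mirror isomorphism. Singular
fibres are studied in Section \ref{s:sing}, and the Clemens--Schmid
sequence in Section \ref{s:cs}. The Appendix contains the combinatorial
formulas.

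\section{Mirror symmetry construction of Batyrev and Borisov}\label{s:bb}

We describe complete intersections by functions on total spaces of vector
bundles. In this language, nef classes on one variety and degenerations of
its mirror are given by the same data.

A \emph{Gorenstein cone} is a pointed cone $C$ generated by lattice points
at which an integral linear function $\deg$ equals $1$. By a
\emph{subdivision} of $C$ we always mean a projective fan $\Sigma$ with
support $C$ whose cones are generated by lattice points of degree one. A
\emph{triangulation} is a simplicial subdivision. We write $C^\circ$ for
the relative interior of $C$, $\CC[C]$ for the semigroup ring with basis
$[m]$, and $T_C$ for the open torus of $\Spec\CC[C]$.

An element $g=\sum g(m)[m]\in\CC[C]_1$ is \emph{$\Sigma$-regular} if its
projection to each nonzero cone $\sigma\in\Sigma$ has no critical points on
$T_\sigma$. For the fan of faces of $C$ we say \emph{nondegenerate}. By
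\cite[Lemma 6.4]{BM} this agrees with the notion used there. Restrictions
of functions and fans to smaller cones keep their names.

Let $\cT$ be a simplicial fan with Gorenstein cones, and let $V_\cT$ be its
toric variety. A \emph{box element} is a lattice point
$\gamma=\sum\gamma_vv$, where $v$ runs over the ray generators of a cone
and $0\le\gamma_v<1$. Put $|\gamma|=\sum\gamma_v$. The \emph{sector}
$V_\gamma$ is the closure of the orbit of the smallest cone containing
$\gamma$. For $B'\subseteq B\subseteq V_\cT$ we set
\[
H^i_\orb(B,B')=\bigoplus_\gamma
H^{i-2|\gamma|}(B\cap V_\gamma,B'\cap V_\gamma)(-|\gamma|).
\]
A function $\psi$ that is linear on each cone of $\cT$ is called
$\cT$-linear. It defines the operator $L_\psi$ of cup product with the
divisor $\sum_v\psi(v)D_v$. This divisor is nef when $\psi$ is convex, that
is, $\psi(n+n')\le\psi(n)+\psi(n')$. It is Cartier when $\psi$ is
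\emph{integral}, that is, takes integer values at lattice points.

The next lemma is a standard form of the Cayley trick.

\begin{lem}\label{l:thom}
Let $p\colon V\to\PP$ be a vector bundle of rank $r$ on a toric variety,
and let $\PP'\subseteq\PP$ be a closed union of orbits. Let $f$ be a
fibrewise linear function on $V$. View $f$ as a section of the dual bundle,
with zero locus $X$, and assume that it vanishes transversally on each
orbit in $\PP'$. For complexes $\mathcal G$ on $\PP'$ that are
constructible with respect to the orbits, there is a functorial isomorphism
\[
H^{i+2r}(p^{-1}\PP',\,p^{-1}\PP'\cap f^{-1}(1);\,p^*\mathcal G)\cong
H^i(X\cap\PP';\mathcal G).
\]
For $\mathcal G=\QQ$ it respects mixed Hodge structures, up to the Tate
twist by $r$, and cup product with classes from $\PP$.
\end{lem}

\begin{proof}
Both $p$ and $f^{-1}(1)\to\PP\setminus X$ are bundles of affine spaces, so
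the left side is $H^{i+2r}(\PP',\PP'\setminus X;\mathcal G)$. Near a point
of $X\cap\PP'$, the stratified space $\PP$ is the product of $X$ and
$\CC^r$. Hence cup product with the Thom class is an isomorphism.
\end{proof}

Now let $M$ and $M^*$ be dual lattices of rank $d+2r$, and let
$K\subset M_\RR$ and $K^*\subset M^*_\RR$ be the dual Gorenstein cones of a
nef-partition \cite{BB,BN}. Thus the degree function of $K$ is a sum
$e_1+\dots+e_r$ of lattice points of degree one in $K^*$, and the degree
function of $K^*$ is a similar sum $e_1^*+\dots+e_r^*$ in $K$. The face
dual to $C$ is denoted by $C^*$.

Call a triangulation $\cT^*$ of $K^*$ \emph{geometric} if every maximal
cone contains $e_1,\dots,e_r$. Then $V_{\cT^*}$ is the total space of a sum
of $r$ line bundles over a projective toric orbifold $\PP$. A nondegenerate
$f\in\CC[K]_1$ is a fibrewise linear function on it, and defines a
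Calabi--Yau orbifold $X\subset\PP$ of dimension $d$. The space $H_\orb(X)$
is its Chen--Ruan cohomology, whose Hodge numbers are the stringy ones
\cite{Ya}. Lemma \ref{l:thom} gives
\begin{equation}\label{e:thom}
H^i_\orb(X)\cong H^{i+2r}_\orb(V_{\cT^*},f^{-1}(1))(r).
\end{equation}
The mirror $X^*$ is defined by a geometric triangulation $\cT$ of $K$ and a
nondegenerate $\omega\in\CC[K^*]_1$.

\begin{defn}\label{d:deg}
Let $\varphi_1,\dots,\varphi_k$ be integral convex piecewise linear
functions on a Gorenstein cone $C$ whose common domains of linearity form a
subdivision $\Sigma$. A \emph{toric degeneration} of type $\varphi$ is a
family
\[
g_s=\sum_{m\in C,\ \deg m=1}g_m(s)\,s^{\varphi(m)}[m],\qquad
s^{\varphi(m)}=s_1^{\varphi_1(m)}\cdots s_k^{\varphi_k(m)},
\]
where the $g_m$ are polynomials and the leading term
$\bar g=\sum g_m(0)[m]$ is $\Sigma$-regular. We allow $k=0$, and $\Sigma$
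need not be simplicial.
\end{defn}

A toric degeneration $f_s$ on $K$ gives a family of orbifolds $X_s$ over a
small punctured polydisc. We will see that its monodromy is unipotent. Let
$H_{\lim}(X)$ be the limit mixed Hodge structure of $H_\orb(X_s)$, and let
$N_1,\dots,N_k$ be the monodromy logarithms, normalized as residues of the
connection. Put $H^{p,q}_{\lim}=\Gr_F^pH^{p+q}_{\lim}$. Then $N_i$ has
bidegree $(-1,1)$ and $L_\psi$ has bidegree $(1,1)$. These operators are
morphisms of mixed Hodge structures up to twist, so Deligne's splitting
identifies $H_{\lim}\otimes\CC$ with $\bigoplus H^{p,q}_{\lim}$ compatibly
with all of them.

For a nilpotent operator $L$, assign to the vectors $w,Lw,\dots,L^mw$ of a
Jordan block the \emph{Lefschetz weights} $-m,-m+2,\dots,m$. The spans of
the vectors of weight at least $\lambda$ form a canonical filtration, with
quotients $\Gr_\lambda$. For nef $L_\psi$ this is, up to indexing, the
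perverse Leray filtration of the morphism defined by $\psi$, see
\cite{dCM} and Section \ref{s:cs}.

\begin{defn}\label{d:E}
For a toric degeneration of $X$ and a convex $\cT^*$-linear function
$\psi$, set
\begin{gather*}
h^{p,q}_{w,\lambda}=\dim\Gr_F^p\Gr^W_{p+q+w}\Gr_\lambda H^{p+q}_{\lim}(X),\\
E(X;u,v,x,y)=\sum(-1)^{p+q}h^{p,q}_{w,\lambda}\,u^pv^qx^{-w}y^\lambda .
\end{gather*}
\end{defn}

\section{Deformed rings as modules over piecewise polynomials}\label{s:def}

Borisov and Mavlyutov used sheaves on fans to compute the dimensions of
their deformed spaces. By applying the same theory to a subdivision rather
than to the fan of faces, we determine the module structure as well.

Let $\Sigma$ be a subdivision of a Gorenstein cone $C$. In the ring
$\CC[C]^\Sigma$, the product $[m][m']$ is $[m+m']$ if $m$ and $m'$ lie in a
common cone of $\Sigma$, and is zero otherwise. For a $\Sigma$-regular $g$
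and a $\Sigma$-linear $\varphi$, put
$\partial_\varphi g=\sum\varphi(m)g(m)[m]$. Let $R_0(g,C)^\Sigma$ be the
quotient of $\CC[C]^\Sigma$ by the $\partial_ng$ with $n$ linear, and let
$R_1(g,C)^\Sigma$ be the image in it of the ideal $\CC[C^\circ]^\Sigma$.

\begin{thm}[{\cite[Theorems 6.3 and 6.8]{BM}}]\label{t:bm}
As $n$ runs over a basis of linear functions, the $\partial_ng$ form a
regular sequence on $\CC[C]^\Sigma$ and on $\CC[C^\circ]^\Sigma$. The
graded dimension of $R_1(g,C)^\Sigma$ is $\tilde S(C,z)$.
\end{thm}

For a triangulation $\cT$, the sum $\sum_v[v]$ over the ray generators is
$\cT$-regular, and we denote its spaces by $R_0(C)^\cT$ and $R_1(C)^\cT$.
They are defined over $\QQ$. The same definition applies when only the
cones of $\cT$, and not $C$ itself, are Gorenstein.

Let $\cA$ be the sheaf of continuous piecewise polynomial functions on
$\Sigma$, whose open sets are the subfans. A graded sheaf of $\cA$-modules
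is \emph{pure} if it is flabby and its sections over every cone $\tau$ form
a finitely generated free $\cA(\tau)$-module.

\begin{thm}[\cite{BL,BBFK}]\label{t:bl}
Every pure sheaf on a rational fan is a direct sum of shifts of
indecomposable sheaves $\cL_\sigma$ indexed by the cones. The graded rank
of $\cL_\sigma(\tau)$ is $G([\sigma,\tau]^*,z)$ if $\sigma\subseteq\tau$,
and is zero otherwise.
\end{thm}

For a pure sheaf $\mathcal F$ on $\Sigma$, reduce $\mathcal F(\Sigma)$
modulo the global linear functions, and let $R_1(\mathcal F)$ be the image
of the sections that vanish on $\partial C$. This is a graded
$\cA(\Sigma)$-module. Put $\Lambda(C,\sigma)=R_1(\cL_\sigma)$. Its graded
dimension is the local $h$-polynomial $\ell(C,\sigma;z)$, which is computed
in the Appendix.

\begin{pr}\label{p:rigid}
Let $\Sigma'$ be a subdivision that refines $\Sigma$, possibly $\Sigma$
itself, and let $g$ be $\Sigma'$-regular. Then, as graded
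$\cA(\Sigma)$-modules,
\[
R_1(g,C)^{\Sigma'}\cong\bigoplus_{\sigma\in\Sigma}
Q_\sigma\otimes\Lambda(C,\sigma),
\]
where $Q_\sigma$ is a vector space of graded dimension
$\tilde S(\sigma,z)$. In particular, the isomorphism class of this module
depends neither on $\Sigma'$ nor on $g$.
\end{pr}

\begin{proof}
Consider the sheaf $\mathcal F(\tau)=\CC[\tau]^{\Sigma'}$ on $\Sigma$, where
a linear function $n$ on $\tau$ acts by $\partial_ng$. Its sections over a
subfan have a basis given by the lattice points of the support. So it is
flabby, and $R_1(\mathcal F)=R_1(g,C)^{\Sigma'}$. By Theorem \ref{t:bm} it
is pure, and therefore
$\mathcal F\cong\bigoplus Q_\sigma\otimes\cL_\sigma$. Comparing graded
ranks over each $\tau$, we get
\[
S(\tau,z)=\sum_{\sigma\subseteq\tau}
(\operatorname{gr.dim}Q_\sigma)\,G([\sigma,\tau]^*,z).
\]
The inversion formula (\ref{e:inv}) gives
$\operatorname{gr.dim}Q_\sigma=\tilde S(\sigma,z)$.
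\end{proof}

\begin{defn}\label{d:S}
For a subdivision $\Sigma$ of $C$, set
\[
\tilde S^\Sigma(C;z,x)=\sum_{\sigma\in\Sigma}
\tilde S(\sigma,z)\,x^{\dim\sigma-\dim C}\,\ell(C,\sigma;zx^2).
\]
\end{defn}

\begin{cor}\label{c:hl}
Let $\varphi$ be a convex function whose domains of linearity form
$\Sigma$. Then the coefficient of $z^ax^\lambda$ in
$\tilde S^\Sigma(C;z,x)$ is the dimension of the part of
$R_1(g,C)^{\Sigma'}$ of degree $a$ and Lefschetz weight $\lambda$ for
$\varphi$. In particular, $\tilde S^\Sigma(C;z,1)=\tilde S(C,z)$.
\end{cor}

\begin{proof}
Push the intersection complex of the orbit closure of $\sigma$ forward to
the affine toric variety whose fan consists of the faces of $C$. The
multiplicity space of the fixed point is $\Lambda(C,\sigma)$, see
\cite{BL,BBFK}. The class $\varphi$ is relatively ample. With
$c=\dim C-\dim\sigma$, the relative hard Lefschetz theorem \cite{BBD,Ka}
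says that $\varphi^\lambda$ maps the part of $\Lambda(C,\sigma)$ of degree
$(c-\lambda)/2$ isomorphically onto the part of degree $(c+\lambda)/2$.
Hence degree $i$ has Lefschetz weight $2i-c$. Now apply Proposition
\ref{p:rigid}.
\end{proof}

\section{Limit Hodge structures of affine hypersurfaces}\label{s:lim}

In \cite{BM} the deformed rings describe partial resolutions. We show here
that they also describe degenerations.

Let $C$ be a Gorenstein cone of dimension $c>0$, and let $g$ be
nondegenerate. It defines a hypersurface $Y_g$ in the torus
$T'=T_C/\CC^*$. Set
\[
P(g,C)=W_c\bigl(H^{c-1}(T',Y_g)(-1)\bigr).
\]
Up to the twist, this is the part of weight $c-2$ in the cokernel of
$H^{c-2}(T')\to H^{c-2}(Y_g)$. For $C=0$ put $P(g,C)=\QQ$. The Hodge
structure $P(g,C)$ is pure of weight $c$, and its dimension is
$\tilde S(C,1)$ by \cite[Section 5]{BM}.

For a linear function $n$, define an operator $\delta_n$ on $\CC[C]$ by
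\[
\delta_n[m]=n(m)[m]+(\partial_ng)[m].
\]
These operators commute.

\begin{thm}[\cite{Ba,St}]\label{t:bat}
There is an isomorphism
$\CC[C]/\sum_n\delta_n\CC[C]\cong H^{c-1}(T',Y_g;\CC)(-1)$. The elements of
degree at most $a$ map onto $F^{c-a}$, and $\CC[C^\circ]$ maps onto
$P(g,C)_\CC$. The Gauss--Manin derivative with respect to $g(m)$ is
$\partial/\partial g(m)+[m]$.
\end{thm}

\begin{pr}\label{p:lim}
Let $g_s$ be a toric degeneration on $C$. Then $g_s$ is nondegenerate for
small $s$ with nonzero coordinates, and $P(g_s,C)$ has unipotent monodromy.
There are isomorphisms
\[
\Gr_F^{c-a}P(g_s,C)_{\lim}\cong R_1(\bar g,C)^\Sigma_a
\]
under which $N_i$ acts as $\varphi_i\in\cA(\Sigma)$.
\end{pr}

\begin{proof}
We may assume $c>0$. Let $\mathcal O$ be the local ring of $\CC^k$ at the
origin. Let $\mathcal R$ be the free $\mathcal O$-module with basis
$\langle m\rangle=s^{\varphi(m)}[m]$, for the lattice points $m\in C$. Then
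\[
\langle m\rangle\langle m'\rangle
=s^{\varphi(m)+\varphi(m')-\varphi(m+m')}\langle m+m'\rangle .
\]
The exponents are nonnegative, and they all vanish exactly when $m$ and
$m'$ lie in a common cone of $\Sigma$. So $\mathcal R$ is a graded ring
with special fibre $\CC[C]^\Sigma$, and $g_s\in\mathcal R_1$ specializes to
$\bar g$.

In each degree, the Koszul complex of the $\partial_ng_s$ on $\mathcal R$
consists of free $\mathcal O$-modules of finite rank. By Theorem
\ref{t:bm} its special fibre is a resolution of $R_0(\bar g,C)^\Sigma$.
Hence the complex itself resolves a free $\mathcal O$-module of finite
rank. This finiteness implies the nondegeneracy of $g_s$, because the
common zeros of the $\partial_ng_s$ in $\Spec\CC[C]$ are the critical
points of $g_s$ on the orbits.

The leading term of $\delta_n$ for the degree filtration is
$\partial_ng_s$. It follows that
$\mathcal H=\mathcal R/\sum\delta_n\mathcal R$ is a vector bundle near the
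origin, filtered by subbundles, and that the associated graded space of
$\mathcal H_0$ is $R_0(\bar g,C)^\Sigma$.

Choose points $m\in C^\circ$ whose classes form a basis of
$R_1(\bar g,C)^\Sigma$. The corresponding $\langle m\rangle$ have
independent leading terms. So they span a subbundle
$\mathcal Q\subseteq\mathcal H$ on which the induced filtration is by
subbundles, and the associated graded space of $\mathcal Q_0$ is
$R_1(\bar g,C)^\Sigma$. Over the punctured polydisc we have
$\mathcal Q_s\subseteq P(g_s,C)_\CC$ by Theorem \ref{t:bat}. Both spaces
have dimension $\tilde S(C,1)$, so they are equal.

The Gauss--Manin derivative along $s_i\partial_{s_i}$ is
$s_i\partial_{s_i}+s_i\partial g_s/\partial s_i$. It preserves
$\mathcal R$, and so it acts on $\mathcal H$ and on the subbundle
$\mathcal Q$. Its residue on $\mathcal H_0$ is induced by
\begin{equation}\label{e:res}
[m]\mapsto\varphi_i(m)[m]+(\partial_{\varphi_i}\bar g)[m].
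\end{equation}
To see that the residue is nilpotent, we use a module structure from
\cite{BH,Bo}. For $\tau\in\Sigma$, the operators $\delta_n$ of $\bar g$
make $\CC[\tau]$ an $\cA(\tau)$-module, compatibly with restriction to
faces. Thus $\cA(\Sigma)$ acts on $\CC[C]^\Sigma$, with $\varphi_i$ acting
by (\ref{e:res}). The action on $\mathcal H_0$ factors through the quotient
of $\cA(\Sigma)$ by the global linear functions. This is a
finite-dimensional graded ring, in which $\varphi_i$ is nilpotent.

The eigenvalues of a residue are constant along its divisor. Therefore the
monodromy is unipotent and $\mathcal Q$ is Deligne's canonical extension.
The filtration on $\mathcal Q_0$ is then the limit Hodge filtration
\cite{Sc}. On the associated graded space, (\ref{e:res}) becomes
multiplication by $\partial_{\varphi_i}\bar g$.
\end{proof}

\section{Orbifold cohomology via intersection cohomology}\label{s:ic}

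Our next task is to split $H_\orb(X)$ in a way that commutes with both
monodromy and cup product. The splitting is given by restriction to torus
orbits. It is a topological counterpart of the restriction map for Koszul
complexes in \cite[Section 10]{BM} and \cite{Bo}. For the ordinary
cohomology of hypersurfaces, a decomposition of this kind is due to
Mavlyutov, see \cite[Theorem 4.4]{BM}.

Let $F$ be a pointed cone of full dimension. Let $\cT$ be a projective
simplicial fan with Gorenstein cones and support $F$. The orbits of
$A=\Spec\CC[F^\vee]$ are the tori $T_C$, for the faces $C$ of the dual cone
$F^\vee$. Let $IC_C$ be the intersection complex of the closure of $T_C$,
shifted so that it restricts to $\QQ$ on $T_C$. For the projective map
$\pi\colon V_\cT\to A$, put
\[
\cK=\bigoplus_\gamma R\pi_*\QQ_{V_\gamma}[-2|\gamma|].
\]
The following form of the toric decomposition theorem is essentially known,
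compare \cite{dCMM}.

\begin{lem}\label{l:dt}
The map $\pi$ is a trivial fibration over $T_C$. The orbifold cohomology of
its fibre is $R_0(C^*)^\cT$, where degree $b$ has Hodge type $(b,b)$ and
$L_\psi$ acts as $\psi$. Moreover, $\cK\cong\bigoplus_CIC_C\otimes B_C$ for
graded vector spaces $B_C$, and the stalk of the summand $IC_C\otimes B_C$
on $T_C$ is the subspace $R_1(C^*)^\cT$.
\end{lem}

\begin{proof}
Near $T_C$, the map $\pi$ is the product of $T_C$ with the map
$\pi'\colon V'\to A'$ given by the restriction of $\cT$ to $C^*$. The
sectors are rational homology manifolds, so the decomposition theorem
\cite{BBD} applies. The product structure shows that all its local systems
are constant.

The variety $V'$ retracts onto the fibre $E$ over the fixed point of $A'$.
The usual presentation of orbifold cohomology \cite{BCS,JT} gives
$H_\orb(E)=H_\orb(V')=R_0(C^*)^\cT$, with $[v]$ the class of $D_v$.

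On $A'$, the map from costalk to stalk at the fixed point vanishes for
every intersection complex with support of positive dimension. Hence $B_C$
is the image of $H_\orb(V',V'\setminus E)$ in $H_\orb(E)$. Sector by
sector, the source is the homology of $E$. This homology is pure, so it is
spanned by the homology of the components, and thus by the classes of
compact orbit closures. In the sector $\gamma$ such a class is a nonzero
multiple of $[\gamma]\prod[v]$. Here $v$ runs over the generators with
$\gamma_v=0$ of a cone that contains $\gamma$ and meets the interior of
$C^*$. These monomials generate the interior ideal as a module over the
$[v]$, and $B_C$ is stable under the $[v]$. So $B_C=R_1(C^*)^\cT$.
\end{proof}

For a subdivision $\Sigma$ of a Gorenstein cone $C$, the variety
$A_0=\Spec\CC[C]^\Sigma$ is the union of the tori $T_\sigma$,
$\sigma\in\Sigma$. Given a $\Sigma$-regular $g$ and a complex $\mathcal G$
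that is constructible with respect to these tori, set
\[
\Phi(\mathcal G)=H^*(A_0,g^{-1}(1);\mathcal G).
\]

\begin{lem}\label{l:phi}
{\rm (i)} If $\mathcal G$ is perverse, then $\Phi(\mathcal G)$ is
concentrated in degree $0$.

{\rm (ii)} The restriction
$\Phi(IC_\sigma)\to H^*(T_\tau,T_\tau\cap g^{-1}(1);IC_\sigma)$ is zero for
$\tau\ne\sigma$. For $\tau=\sigma$ it is injective, and its image is a
Hodge substructure naturally isomorphic to $P(g,\sigma)$, in degree
$\dim\sigma$.
\end{lem}

\begin{proof}
The grading contracts $A_0$ to its vertex and preserves the strata, and $g$
has degree one. So $g^{-1}(1)$ is the Milnor fibre, and $\Phi(\mathcal G)$
is the stalk at the vertex of the perverse vanishing cycles of
$\mathcal G$. Since $g$ has no critical points on the other strata, the
vanishing cycles are supported at the vertex. This proves (i).

Let $c=\dim\sigma$ and let $j$ be the inclusion of $T_\sigma$. It is
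affine, so $IC_\sigma[c]$ is the image of a map of perverse sheaves
$j_!\QQ[c]\to Rj_*\QQ[c]$. By (i), $\Phi(j_!\QQ)\to\Phi(IC_\sigma)$ is
surjective and $\Phi(IC_\sigma)\to\Phi(Rj_*\QQ)$ is injective. The
surjectivity gives the vanishing for $\tau\ne\sigma$. As $g^{-1}(1)$ is
transversal to the strata, we have
$\Phi(Rj_*\QQ)=H^*(T_\sigma,T_\sigma\cap g^{-1}(1))$. This space is
concentrated in degree $c$.

It remains to find the image when $c>0$. Resolve the closure of $T_\sigma$
by the total space of $\mathcal O(-1)$ over a smooth projective toric model
of $\operatorname{Proj}\CC[\sigma]$. Let $\bar Y_g$ be the closure of $Y_g$
in this model. The direct image of the constant sheaf is the sum of
$IC_\sigma$ and a complex that vanishes on $T_\sigma$. By Lemma
\ref{l:thom}, the required image is therefore that of
$H^{c-2}(\bar Y_g)(-1)$.

Restrict first to the line bundle over $T'$. The image there is
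$(W_{c-2}H^{c-2}(Y_g))(-1)$. Removing the zero section gives the exact
sequence
\[
H^{c-2}(T')(-1)\to H^{c-2}(Y_g)(-1)\to
H^c(T_\sigma,T_\sigma\cap g^{-1}(1)),
\]
whose first map is restriction, up to sign. So the image is $P(g,\sigma)$.
\end{proof}

\begin{thm}\label{t:split}
Assume that $F^\vee$ is a Gorenstein cone and that $f\in\CC[F^\vee]_1$ is
nondegenerate. The restrictions $\beta_C$ to the subsets $\pi^{-1}(T_C)$
give an isomorphism of Hodge structures
\[
H_\orb(V_\cT,f^{-1}(1))\cong
\bigoplus_{C\subseteq F^\vee}P(f,C)\otimes R_1(C^*)^\cT .
\]
It is flat as $f$ varies, and it takes $L_\psi$ to $1\otimes\psi$.
\end{thm}

\begin{proof}
The left side is $\Phi(\cK)$. The target of $\beta_C$ is the tensor product
of $H^*(T_C,T_C\cap f^{-1}(1))$ with the stalk $R_0(C^*)^\cT$ of $\cK$. The
first factor lies in a single degree, so this description is functorial for
complexes on $T_C$ with constant cohomology sheaves. In particular, it is
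compatible with the decomposition of Lemma \ref{l:dt}.

By Lemma \ref{l:phi}, $\beta_C$ maps $\Phi(IC_C)\otimes B_C$ isomorphically
onto $P(f,C)\otimes R_1(C^*)^\cT$ and kills the other summands. Being
restriction maps, the $\beta_C$ respect Hodge structures, parallel
transport and cup products. Finally, toric divisor classes on
$\pi^{-1}(T_C)$ are pulled back from the fibre.
\end{proof}

\section{Decomposition of limit string cohomology}\label{s:main}

We can now prove the main results. In the first two, $X$ is defined by a
geometric triangulation $\cT^*$ of $K^*$ and by a toric degeneration $f_s$
of type $\varphi$ on $K$, with subdivision $\Sigma$.

\begin{thm}\label{t:space}
The monodromy of $H_\orb(X_s)$ is unipotent, and there is an isomorphism
\[
H^{p,q}_{\lim}(X)\cong\bigoplus_{C\subseteq K}
R_1(\bar f,C)^\Sigma_a\otimes R_1(C^*)^{\cT^*}_b,
\]
where $a$ and $b$ are determined by $p=\dim C-a+b-r$ and $q=a+b-r$. It
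takes $N_i$ to $\varphi_i\otimes1$ for every $i$, and $L_\psi$ to
$1\otimes\psi$ for every $\cT^*$-linear $\psi$.
\end{thm}

\begin{proof}
By (\ref{e:thom}) and Theorem \ref{t:split}, the variation of Hodge
structure $H_\orb(X_s)$ is the sum of the variations
$P(f_s,C)\otimes R_1(C^*)^{\cT^*}(r)$. The second factors are constant.
Apply Proposition \ref{p:lim} to the first factors.
\end{proof}

\begin{thm}\label{t:formula}
Let $\psi$ be a convex $\cT^*$-linear function, and let $\Sigma^*$ be the
subdivision formed by its domains of linearity. Then
\[
E(X;u,v,x,y)=(uv)^{-r}\sum_{C\subseteq K}(-u)^{\dim C}\,
\tilde S^{\Sigma}(C;u^{-1}v,x)\,\tilde S^{\Sigma^*}(C^*;uv,y).
\]
\end{thm}

\begin{proof}
The weight filtration is the monodromy filtration of $N=\sum N_i$. So the
index $-w$ in Definition \ref{d:E} is the Lefschetz weight for $N$. In each
summand of Theorem \ref{t:space}, choose homogeneous Jordan bases for
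$\sum\varphi_i$ on the first factor and for $\psi$ on the second. Their
tensor products split all three filtrations.

The domains of linearity of $\sum\varphi_i$ form $\Sigma$, so Corollary
\ref{c:hl} counts the basis vectors in both factors. It remains to note
that
\[
(-1)^{p+q}u^pv^q=(uv)^{-r}(-u)^{\dim C}(u^{-1}v)^a(uv)^b.\qedhere
\]
\end{proof}

\begin{thm}\label{t:mirror}
Let $\cT$ and $\cT^*$ be geometric triangulations of $K$ and $K^*$. Let
$\varphi_1,\dots,\varphi_k$ be integral convex $\cT$-linear functions, and
let $\psi_1,\dots,\psi_l$ be integral convex $\cT^*$-linear functions. Take
toric degenerations $f_s$ of $X$ and $\omega_t$ of $X^*$, of types
$\varphi$ and $\psi$, with monodromy logarithms $N_i$ and $N^*_j$. Then
there are isomorphisms
\[
H^{p,q}_{\lim}(X)\cong H^{d-p,q}_{\lim}(X^*)
\]
that take $N_i$ to $L_{\varphi_i}$ and $L_{\psi_j}$ to $N_j^*$, for all $i$
and $j$ simultaneously. For the nef classes $\sum\psi_j$ and
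$\sum\varphi_i$ one has
\[
E(X;u,v,x,y)=(-u)^dE(X^*;u^{-1},v,y,x).
\]
\end{thm}

\begin{proof}
Let $\Sigma$ and $\Sigma^*$ be the subdivisions of the two degenerations.
They are refined by $\cT$ and $\cT^*$. Proposition \ref{p:rigid} gives
isomorphisms
\[
R_1(\bar f,C)^\Sigma\cong R_1(C)^\cT,\qquad
R_1(C^*)^{\cT^*}\cong R_1(\bar\omega,C^*)^{\Sigma^*}
\]
of graded modules over $\cA(\Sigma)$ and $\cA(\Sigma^*)$, respectively.
Their tensor product maps the summand $C$ of Theorem \ref{t:space} for $X$
to the summand $C^*$ for $X^*$, and exchanges the operators as required. It
preserves $q$, and the two values of $p$ add up to
$\dim C+\dim C^*-2r=d$. The last identity follows from Theorem
\ref{t:formula}.
\end{proof}

\begin{rem}
For $k=0$ and $r=1$, the space in Theorem \ref{t:space} is that of
\cite[Conjecture 4.8]{BM} for a special value of $\omega$. By Proposition
\ref{p:rigid}, any other regular value gives an isomorphic module. The
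isomorphisms of that proposition, and hence those of Theorem
\ref{t:mirror}, involve choices.
\end{rem}

\begin{rem}
The nef-partition and the geometric property of the triangulations were
used only in (\ref{e:thom}). If its right side is taken as the definition
of $H_\orb(X)$, then the three theorems hold for all dual reflexive
Gorenstein cones of index $r$ and all triangulations. Every subdivision is
refined by a triangulation, so in this sense every toric degeneration has
mirror nef classes.
\end{rem}

\section{Singular fibres vs.\ complete intersections in the mirror}
\label{s:sing}

The limit does not see all the cohomology of a singular fibre. We now
decompose the missing part and find its mirror. Both sides of the
comparison come from one auxiliary cone.

Fix a geometric triangulation $\cT^*$ and integral convex $\cT^*$-linear
functions $\psi_1,\dots,\psi_l$. After subtracting linear functions, we may
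assume that they vanish at the $e_i$. Then
$\psi_j(n)=-\min_{m\in\Delta_j}\langle m,n\rangle$, where $\Delta_j$ is the
lattice polytope of a globally generated line bundle on $\PP$. For
$I\subseteq\{1,\dots,l\}$, let $\epsilon_j$ be the standard basis of
$\RR^I$. Let $K_I\subset M_\RR\oplus\RR^I$ be the Gorenstein cone generated
by $K$ and the $\Delta_j\times\{\epsilon_j\}$, $j\in I$. It is a face of
$\hat K=K_{\{1,\dots,l\}}$, and its dual is
\[
K_I^\vee=\{(n,a):\ n\in K^*,\ a_j\ge\psi_j(n)\text{ for }j\in I\}.
\]

Let $\Sigma^*_I$ be the subdivision of $K^*$ defined by the $\psi_j$,
$j\in I$. A face of $K_I^\vee$ that has a point with $a_j>\psi_j(n)$
contains $(0,\epsilon_j)$. On the other hand, by convexity the graph of
$(\psi_j)_{j\in I}$ over a cone $\sigma\in\Sigma^*_I$ is a face. So these
graphs are exactly the faces that contain none of the $(0,\epsilon_j)$. We
identify $\sigma$ with its graph, and write $\sigma^\perp$ for the dual
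face of $K_I$. Thus
\begin{equation}\label{e:dim}
\dim\sigma+\dim\sigma^\perp=d+2r+|I|.
\end{equation}

First we use $\hat K$ as a cone of monomials. A nondegenerate
$\hat f\in\CC[\hat K]_1$ consists of equations for $X$ and for divisors
$Z_1,\dots,Z_l$ in it. Put $Z_I=\bigcap_{j\in I}Z_j$, with
$Z_\emptyset=X$. The \emph{vanishing cohomology} $\Van_I$ is the common
kernel of the Gysin maps
$H_\orb(Z_I)\to H_\orb(Z_{I\setminus j})$, $j\in I$.

Next we use $\hat K$ as the support of a fan. Choose a triangulation
$\hat\cT$ of $\hat K$ whose maximal cones all contain
$e_1^*,\dots,e_r^*$. To see that one exists, note that each generator
$(n,\psi(n))$ of $\hat K^\vee$ with $\deg n=1$ equals $1$ on one $e_i^*$
and $0$ on the others. Let $\mu_i$ be the minimum of the generators that
equal $1$ on $e^*_i$. Each maximal common domain of linearity of the
$\mu_i$ is the direct sum of the cone on the $e_i^*$ and a face of
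$\hat K$. Any triangulation that refines these domains will do.

The variety $V_{\hat\cT}$ is a vector bundle of rank $r$ over a toric
orbifold, and the monomials $t_j=[0,\epsilon_j]$ map this orbifold
projectively to $\CC^l$. A toric degeneration $\omega_t$ of type $\psi$ is
a fibrewise linear function on $V_{\hat\cT}$. Over a small polydisc it
defines a complete intersection $\cX^*$, with fibres $X_t^*$. It is
transversal to the orbits because $\bar\omega$ is regular. The rays of
$\hat\cT$ have degree one, so $\cX^*$ has trivial canonical class, and in
orbifold charts the $t_j$ are products of disjoint sets of coordinates.
Thus $\cX^*$ is a semistable orbifold model of the degeneration. Its
general fibre is the mirror defined by the restriction of $\hat\cT$ to $K$.

Suppose that $t_j=0$ exactly for $j\in I$. Let $\cX^*_I$ be the slice
through $X^*_t$ on which the other coordinates are fixed. The
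\emph{phantom cohomology}, in the terminology of \cite{KL}, is
\[
\Ph_I=\operatorname{im}\bigl(H_\orb(\cX^*_I,\cX^*_I\setminus X^*_t)
\to H_\orb(X^*_t)\bigr).
\]
In the decomposition theorem for the sectors of $\cX^*$, this is the stalk
of the summands with support $\{t_j=0,\ j\in I\}$. So the local systems
$\Ph_I$ determine the whole direct image.

\begin{pr}\label{p:vanph}
There are isomorphisms of variations of Hodge structure
\begin{align*}
\Van_I&\cong\bigoplus_{\sigma\in\Sigma^*_I}
P(\hat f,\sigma^\perp)\otimes R_1(\sigma)^{\cT^*}(r+|I|),\\
\Ph_I&\cong\bigoplus_{\sigma\in\Sigma^*_I}
P(\omega_t,\sigma)\otimes R_1(\sigma^\perp)^{\hat\cT}(r),
\end{align*}
under which toric divisor classes act on the second factors. In the second
line, $\omega_t$ is restricted to the graph of $\sigma$, where it is a
toric degeneration in the variables $t_j$, $j\notin I$.
\end{pr}

\begin{proof}
Let $V_I$ be the vector bundle of rank $r+|I|$ over $\PP$ on which the
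equations of $Z_I$ form a fibrewise linear function. Its fan has support
$K_I^\vee$ and restricts to $\cT^*$ on the graph. Lemma \ref{l:thom} and
Theorem \ref{t:split} decompose $H_\orb(Z_I)$ as a sum over the faces $C$
of $K_I$.

Under Lemma \ref{l:thom}, the $j$th Gysin map is restriction to the
subbundle $V_{I\setminus j}$. Since the $j$th line bundle is globally
generated, this subbundle is the whole preimage of
$\Spec\CC[K_{I\setminus j}]$. By Theorem \ref{t:split} for
$V_{I\setminus j}$, the kernel of the Gysin map is the common kernel of the
$\beta_C$ with $C\subseteq K_{I\setminus j}$. So $\Van_I$ is the sum over
the faces contained in no $K_{I\setminus j}$. These are the faces
$\sigma^\perp$, which proves the first formula.

For the second, take $F=K_I$ with the restriction of $\hat\cT$, and form
$A$ and $\cK$ as in Section \ref{s:ic}. The toric variety of this fan is
the ambient vector bundle of the slice $\cX^*_I$. Let $i\colon A_0\to A$ be
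the inclusion of the locus where $t_j=0$ for all $j\in I$. Then
$A_0=\Spec\CC[K^*]^{\Sigma^*_I}$. The restriction of $\omega_t$ to $A_0$ is
$\Sigma^*_I$-regular, by Proposition \ref{p:lim} applied to each $\sigma$.
Apply Lemma \ref{l:thom}, in each sector, to the exceptional and the
ordinary restrictions of $\QQ$ to the special fibre. Together with proper
base change, this identifies the map that defines $\Ph_I$ with
\[
\Phi(i^!\cK)\to\Phi(i^*\cK).
\]

Let $\mathcal G$ be a simple perverse sheaf that occurs in $\cK$ and is not
supported in $A_0$. Then $i^!\mathcal G$ lies in positive perverse degrees
and $i^*\mathcal G$ lies in negative ones. By Lemma \ref{l:phi}(i), the map
$\Phi(i^!\mathcal G)\to\Phi(i^*\mathcal G)$ is zero. On the summands
supported in $A_0$ it is the identity. Hence
$\Ph_I=\bigoplus_\sigma\Phi(IC_\sigma)\otimes B_\sigma$. As in the proof of
Theorem \ref{t:split}, Lemmas \ref{l:dt} and \ref{l:phi}(ii) show that the
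restrictions $\beta_\sigma$ map this space isomorphically onto the stated
sum.
\end{proof}

We may also let $X$ and its divisors degenerate. Let
$\varphi_1,\dots,\varphi_k$ be integral convex $\hat\cT$-linear functions,
with $k\ge0$. They give relatively nef classes on $\cX^*$. Let $\hat f_s$
be a toric degeneration of type $\varphi$ on $\hat K$.

\begin{thm}\label{t:sing}
For every $I\subseteq\{1,\dots,l\}$ there are isomorphisms
\[
(\Van_I)_{\lim}^{p,q}\cong(\Ph_I)_{\lim}^{d-p,\,q+|I|}
\]
that take $N_i$ to $L_{\varphi_i}$ for all $i$, and $L_{\psi_j}$ to $N_j^*$
for all $j\notin I$.
\end{thm}

\begin{proof}
Apply Proposition \ref{p:lim} to the first factors in Proposition
\ref{p:vanph}, and then use Proposition \ref{p:rigid}. Both limits become
\[
\bigoplus_{\sigma\in\Sigma_I^*}
R_1(\sigma^\perp)^{\hat\cT}\otimes R_1(\sigma)^{\cT^*},
\]
with the operators in question acting as $\varphi_i\otimes1$ and
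$1\otimes\psi_j$. An element of degree $(a,b)$ has bidegree
\[
(\dim\sigma^\perp-a+b-r-|I|,\ a+b-r-|I|)
\]
in the first limit, and bidegree $(\dim\sigma+a-b-r,\ a+b-r)$ in the
second. Now use (\ref{e:dim}).
\end{proof}

\section{The mirror Clemens--Schmid relations}\label{s:cs}

We specialize to $l=1$ and $k=0$, which is the situation considered in
\cite{DT}. Let $\rho\colon X\to\PP^m$ be the morphism given by the
monomials of $\Delta_1$. Let $Z$ be the preimage of a general hyperplane
$H$, and put $U=X\setminus Z$. Let $\cX^*\to\mathbb D$ be the semistable
model of Section \ref{s:sing} over a small disc. Write $L=L_{\psi_1}$ and
$N=N_1^*$. The sequences to be compared are
\begin{gather*}
H_{c,\orb}(U)\to H_\orb(X)\xrightarrow{\,L\,}H_\orb(X)\to H_\orb(U),\\
H_\orb(\cX^*)\to H_{\lim}(X^*)\xrightarrow{\,N\,}H_{\lim}(X^*)
\to H_{c,\orb}(\cX^*).
\end{gather*}
Theorem \ref{t:mirror} matches the middle terms. The last terms are
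Poincar\'e dual to the first ones, so it suffices to treat the first ones.

We give $H_\orb(\cX^*)$ the mixed Hodge structure of the central fibre.
Both $H_{c,\orb}(U)$ and $H_\orb(\cX^*)$ carry perverse Leray filtrations
by mixed Hodge substructures. We index them so that $\Gr_\lambda$ is the
sum of the groups $H^\lambda_c(\PP^m\setminus H,\mathcal G)$, respectively
$H^\lambda(\mathbb D,\mathcal G)$. Here $\mathcal G$ runs over the perverse
direct images of the constant sheaves of the sectors. The numbers
$h^{p,q}_{w,\lambda}$ of these spaces are then defined as in Definition
\ref{d:E}.

\begin{thm}\label{t:cs}
For all $p,q,w,\lambda$ one has
\[
h^{p,q}_{w,\lambda}\bigl(H_{c,\orb}(U)\bigr)
=h^{d-p,q}_{-\lambda,\,-w-1}\bigl(H_\orb(\cX^*)\bigr).
\]
\end{thm}

\begin{proof}
The direct images of the sectors under $\rho$ are sums of shifts of pure
perverse sheaves $\mathcal G$, and $L$ preserves this splitting. We use the
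Lefschetz theorems for $\mathcal G$ \cite{BBD}. The restriction
$H^\lambda(\mathcal G)\to H^\lambda(\mathcal G|_H)$ is bijective for
$\lambda\le-2$ and injective for $\lambda=-1$. The Gysin map
$H^\lambda(\mathcal G|_H)\to H^{\lambda+2}(\mathcal G)$ is bijective for
$\lambda\ge0$. The composite of these maps is $L$, and
$L^\lambda\colon H^{-\lambda}(\mathcal G)\to H^\lambda(\mathcal G)$ is an
isomorphism for $\lambda\ge0$.

It follows that $H^\lambda(\mathcal G)$ has Lefschetz weight $\lambda$ and
that the kernel of restriction is $\ker L$. The cokernel of restriction
lies in $\lambda=-1$, and the kernel of the Gysin map projects
isomorphically onto it. This gives exact sequences of mixed Hodge
structures
\[
0\to\Van_{\{1\}}^{\,i-1}\to H^i_{c,\orb}(U)\to(\ker L)^i\to0 .
\]
The left term has $(w,\lambda)=(-1,0)$. A Jordan block of $L$ of length
$e+1$ contributes one vector to the right term, with $(w,\lambda)=(0,e)$.

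Over $\mathbb D$, the decomposition theorem has two kinds of summands.
Those supported at the origin have cohomology in $\lambda=0$. The
intermediate extensions of local systems have cohomology in $\lambda=-1$,
equal to the invariants. This gives exact sequences of mixed Hodge
structures
\[
0\to\Ph_{\{1\}}^{\,i}\to H^i_\orb(\cX^*)\to(\ker N)^i\to0 .
\]
The left term is pure by Proposition \ref{p:vanph}, so it has
$(w,\lambda)=(0,0)$. A Jordan block of $N$ of length $e+1$ contributes one
vector to the right term, with $(w,\lambda)=(-e,-1)$.

Theorem \ref{t:mirror} matches the right terms of the two sequences. A
vanishing class of type $(p,q-1)$ has bidegree $(p,q)$ in $H_{c,\orb}(U)$,
and Theorem \ref{t:sing} matches it with a phantom class of type
$(d-p,q)$. In both cases $(w,\lambda)$ is replaced by $(-\lambda,-w-1)$.
\end{proof}

\begin{rem}
If $\cT^*$ and $\hat\cT$ are unimodular, then $X$ and $\cX^*$ are smooth,
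and Theorem \ref{t:cs} is a statement about ordinary cohomology. The idea
that a variety such as $Z$ should be mirror to the vanishing cycles of a
degeneration goes back to \cite{GKR}, where it is established for
hypersurfaces in toric varieties. See \cite{HL} for further dualities of
Hodge numbers of toric Landau--Ginzburg models.
\end{rem}

\begin{rem}
Let $X$ be the quintic threefold and $Z$ a hyperplane section. The
vanishing Hodge numbers of $Z$ are $4,44,4$, so the phantom cohomology of
the mirror family has dimensions $4,44,4$ in degrees $2,4,6$. The orbifold
Betti numbers of the central fibre are therefore $1,0,105,1,145,0,5$. As a
check, the Euler characteristic can be computed orbit by orbit as
$\sum_\sigma(-1)^{\dim\sigma}S(\sigma,1)S(\sigma^\perp,1)$. This gives
$780-775+300-50=255$, in agreement with the Betti numbers.
\end{rem}

\section{Appendix. $G$-polynomials and local $h$-polynomials}

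We use the conventions of \cite{BM}. For an Eulerian poset
$[\hat0,\hat1]$ of rank $0$, put $G=1$. In rank $e>0$, the polynomial
$G([\hat0,\hat1],z)$ is the part of degree less than $e/2$ of
\[
-\sum_{x>\hat0}(z-1)^{\operatorname{rk}x}\,G([x,\hat1],z).
\]
A star denotes the dual poset. By \cite[Corollary 8.3]{Sta}, the following
two systems of relations between functions $\alpha$ and $\tilde\alpha$ on
the cones of a fan are equivalent:
\begin{equation}\label{e:inv}
\begin{aligned}
\alpha(C)&=\sum_{F\subseteq C}\tilde\alpha(F)\,G([F,C]^*,z),\\
\tilde\alpha(C)&=\sum_{F\subseteq C}(-1)^{\dim C-\dim F}
\alpha(F)\,G([F,C],z).
\end{aligned}
\end{equation}
The polynomial $\tilde S(C,z)$ is obtained in this way from
$S(C,z)=(1-z)^{\dim C}\sum_{m\in C}z^{\deg m}$. The same transform
produces the local $h$-polynomials of \cite{Sta,KS}.

\begin{lem}
Let $\Sigma$ be a subdivision of $C$ and let $\sigma\in\Sigma$. For a face
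$F$ of $C$, put
\[
h(F)=\sum_{\tau\in\Sigma,\ \sigma\subseteq\tau\subseteq F}
(1-z)^{\dim F-\dim\tau}z^{\dim\tau-\dim\sigma}\,
G([\sigma,\tau]^*,z^{-1}).
\]
Then $\ell(C,\sigma;z)=\tilde h(C)$.
\end{lem}

\begin{proof}
The sections of $\cL_\sigma$ over $\tau\supseteq\sigma$ that vanish on
$\partial\tau$ form a free module of graded rank
$z^{\dim\tau-\dim\sigma}G([\sigma,\tau]^*,z^{-1})$, and the direct image of
$\cL_\sigma$ on the fan of faces of $C$ is pure \cite{BL,BBFK}. By
flabbiness, the graded rank of this direct image over $F$ is $h(F)$.
Theorem \ref{t:bl} and (\ref{e:inv}) show that the summand $\cL_C$ occurs
in it with multiplicity $\tilde h(C)$. On the fan of faces, the functor
$R_1$ takes $\cL_C$ to $\CC$ and the other indecomposable sheaves to zero.
So this multiplicity is the graded dimension of $\Lambda(C,\sigma)$.
\end{proof}

\end{document}
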